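\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lmm}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem*{rmk*}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Ku}{{}_1F_1}

\begin{document}
\title[The basis theorem for polyharmonic weak Maass forms]{A short proof of the basis theorem for\\ polyharmonic weak Maass forms on $\mathrm{SL}_2(\mathbb{Z})$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Matsusaka constructed bases for the spaces of polyharmonic weak Maass forms of any even weight and depth from the Taylor coefficients of Maass-Poincar\'e series. We give a short proof of his theorem. An integration by parts replaces the Fourier-Whittaker theory of polyharmonic forms, and a dimension count settles the holomorphic case. The Lagarias-Rhoades classification of the forms of moderate growth is not needed. The recursion formulas and the surjectivity of the $\xi$-operator are proved as well.
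\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Let $z=x+iy$ lie in the upper half plane $\mathfrak{H}$, and put $e(z):=e^{2\pi iz}$ and $q:=e(z)$. The function $\log(y|\eta(z)|^4)$ of Kronecker's first limit formula is not harmonic, but the square of the hyperbolic Laplacian annihilates it. Lagarias-Rhoades \cite{LR} determined all modular forms of moderate growth that are annihilated by some power of the Laplacian: they are spanned by cusp forms and Taylor coefficients of Eisenstein series. Matsusaka \cite{M1} solved the same problem for forms of exponential growth. Our aim is a simpler proof of his result.

Throughout, $\Gamma=\mathrm{SL}_2(\Z)$ and $k$ is an even integer. For $\gamma=[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}]\in\Gamma$ we write $(f|_k\gamma)(z):=(cz+d)^{-k}f(\gamma z)$. The operator $\xi_kf:=2iy^k\,\overline{\partial f/\partial\bar z}$ of Bruinier-Funke \cite{BF} is conjugate-linear, its kernel consists of the holomorphic functions, and
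\begin{align}\label{equiv}
\xi_k(f|_k\gamma)=(\xi_kf)|_{2-k}\gamma .
\end{align}
The hyperbolic Laplacian of weight $k$ is $\Delta_k=-\xi_{2-k}\circ\xi_k$. On functions of weight $k$, we abbreviate the $\nu$-fold composite $\cdots\circ\xi_k\circ\xi_{2-k}\circ\xi_k$ to $\xi^\nu$. For $r\in\frac12\Z_{\geq0}$, the space $H_k^{r,!}$ of polyharmonic weak Maass forms of weight $k$ and depth $r$ consists of the smooth functions $f$ on $\mathfrak H$ such that
\begin{enumerate}
\item[(i)] $f|_k\gamma=f$ for all $\gamma\in\Gamma$,
\item[(ii)] $\xi^{2r}f=0$,
\item[(iii)] $f(z)=O(e^{\alpha y})$ for some $\alpha\in\R$ as $y\to\infty$, uniformly in $x$.
\end{enumerate}
Thus $H_k^{0,!}=\{0\}$, and $H_k^{1/2,!}$ is the space $M_k^!$ of weakly holomorphic modular forms. We denote the subspace of cusp forms by $S_k$.

Let $\Gamma_\infty$ be the stabilizer of $\infty$. For $m\in\Z$ and $\mathrm{Re}(s)>1$, the Maass-Poincar\'e series is
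\begin{align*}
P_{k,m}(z,s):=\sum_{\gamma\in\Gamma_\infty\backslash\Gamma}\phi_{k,m}(z,s)|_k\gamma,
\end{align*}
where, in terms of the Whittaker function $M_{\mu,\nu}$,
\begin{align*}
\phi_{k,m}(z,s)&:=(4\pi y)^{-\frac k2}M_{\mathrm{sgn}(m)\frac k2,s-\frac12}(4\pi|m|y)\,e(mx)\qquad(m\neq0),\\
\phi_{k,0}(z,s)&:=C_k(s)\,y^{s-\frac k2},\qquad C_k(s):=2s(s-1)\pi^{-s}\Gamma\bigl(s+\tfrac{|k|}2\bigr)\zeta(2s).
\end{align*}
With this normalization, $P_{k,0}(z,s)$ is the doubly completed Eisenstein series $\widehat{\widehat E}_k(z,s-\frac k2)$ of \cite{LR, M1}. All these series continue holomorphically to $\mathrm{Re}(s)>3/4$ (Proposition \ref{cont}), so we may expand
\begin{align}\label{Taylor}
\begin{split}
P_{k,m}\bigl(z,1-\tfrac k2+t\bigr)&=\sum_{r\geq0}F_{k,m,r}(z)\,t^r\qquad(k\leq0),\\
P_{k,m}\bigl(z,\tfrac k2+t\bigr)&=\sum_{r\geq0}G_{k,m,r}(z)\,t^r\qquad(k\geq2).
\end{split}
\end{align}
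Coefficients with $r<0$ are understood to be zero. The following recursions are due to Lagarias-Rhoades for $m=0$ and to Matsusaka for $m\neq0$.

\begin{thm}[{\cite{LR}, \cite[Theorem 1.3]{M1}}]\label{Rec}
Let $r\geq0$ be an integer. For $m\neq0$,
\begin{align*}
\xi_kF_{k,m,r}&=(4\pi)^{1-k}\bigl\{(1-k)G_{2-k,-m,r}+G_{2-k,-m,r-1}\bigr\},\\
\xi_kG_{k,m,r}&=(4\pi)^{1-k}F_{2-k,-m,r-1}.
\end{align*}
For $m=0$,
\begin{align*}
\xi_kF_{k,0,r}=G_{2-k,0,r},\qquad \xi_kG_{k,0,r}=(k-1)F_{2-k,0,r-1}+F_{2-k,0,r-2}.
\end{align*}
For every $m$,
\begin{align*}
\Delta_kF_{k,m,r}&=(k-1)F_{k,m,r-1}-F_{k,m,r-2},\\
\Delta_kG_{k,m,r}&=(1-k)G_{k,m,r-1}-G_{k,m,r-2}.
\end{align*}
\end{thm}

The main theorem reads as follows.

\begin{thm}[{\cite[Theorem 1.4]{M1}}]\label{Main}
Write $k=12\ell_k+k'$ with $\ell_k\in\Z$ and $k'\in\{0,4,6,8,10,14\}$. For each $m\geq-\ell_k$ there is exactly one form
\begin{align*}
f_{k,m}(z)=q^{-m}+\sum_{n>\ell_k}a_k(m,n)q^n\in M_k^!,
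\end{align*}
and these forms are a basis for $H_k^{1/2,!}$. Let $r\geq1$ be an integer.
\begin{enumerate}
\item If $k\leq0$, then
\begin{enumerate}
\item $H_k^{r,!}/H_k^{r-1/2,!}$ has the basis $\{F_{k,m,r-1}\mid m>\ell_k\}$,
\item $H_k^{r-1/2,!}/H_k^{r-1,!}$ has the basis $\{\tilde F_{k,m,r-1}\mid m\leq\ell_k\}$.
\end{enumerate}
\item If $k\geq2$, then
\begin{enumerate}
\item $H_k^{r,!}/H_k^{r-1/2,!}$ has the basis $\{\tilde G_{k,m,r}\mid m>\ell_k\}$,
\item $H_k^{r-1/2,!}/H_k^{r-1,!}$ has the basis $\{G_{k,m,r-1}\mid m\leq\ell_k\}$.
\end{enumerate}
\end{enumerate}
Here $\tilde F_{0,0,r-1}:=F_{0,0,r-1}$, $\tilde G_{2,0,r}:=G_{2,0,r}$, and for $m\neq0$,
\begin{align*}
\tilde F_{k,m,r-1}&:=|m|^{-\frac k2}F_{k,m,r-1}+\sum_{\ell_k<n<0}a_k(-m,n)|n|^{-\frac k2}F_{k,n,r-1},\\
\tilde G_{k,m,r}&:=m^{\frac k2-1}G_{k,m,r}-\sum_{0<n\leq\ell_k}a_k(-n,m)n^{\frac k2-1}G_{k,n,r}.
\end{align*}
\end{thm}

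\begin{cor}[{\cite[Corollary 1.5]{M1}}]\label{Surj}
For every $r\in\frac12\Z_{>0}$, we have $\xi_k(H_k^{r,!})=H_{2-k}^{r-1/2,!}$.
\end{cor}

The proof in \cite{M1} starts from the expansion of an arbitrary polyharmonic form in $s$-derivatives of Whittaker functions, whose independence and asymptotics come from Andersen-Lagarias-Rhoades \cite{ALR}. It computes the action of $\xi_k$ on these derivatives, and it differentiates the Kloosterman-Bessel expansion of $P_{k,m}$ to all orders in $s$. The growing terms of a given form are then cancelled, and the classification in \cite{LR} is applied to the remainder. The holomorphic case uses Rhoades' theorem \cite{Rh} on relations among Poincar\'e series and a uniqueness principle for bounded harmonic forms.

We replace these steps by two observations. First, an integration by parts shows directly that $\xi^{2r-1}$ embeds $H_k^{r,!}/H_k^{r-1/2,!}$ into a space of weakly holomorphic forms. Spanning and independence can therefore both be checked there, and a general polyharmonic form never has to be expanded. Second, for $k\leq0$ the number of integers $n$ with $\ell_k<n<0$ equals $\dim S_{2-k}$. This count gives the holomorphic case in the weights $k$ and $2-k$ at once, using only the leading term of $P_{k,m}$ at the cusp.

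\begin{rmk*}
Besides textbook facts on holomorphic modular forms and on $\zeta(s)$, we quote only Kummer's transformation (\ref{Kummer}) and Weil's bound (\ref{Weil}). The latter is needed only for $k=0,2$, where the definition (\ref{Taylor}) already requires an analytic continuation.
\end{rmk*}

Several of our ingredients are known. Derivatives of Poincar\'e series in $s$ were used by Bringmann-Diamantis-Raum \cite{BDR} and by Duke-Imamo\={g}lu-T\'oth \cite{DIT}, who found a basis for $H_2^{1,!}$. Depth one in general weight is due to Jeon-Kang-Kim (see \cite[Section 1]{M1}). We keep Matsusaka's derivation of Theorem \ref{Rec}, as well as his device of applying powers of $\xi$ to the proposed basis. The continuation to $s=1$ is found in Niebur \cite{N} and in \cite{DIT}, and we obtain it by the classical method of Poisson summation (compare Selberg \cite{S}). The idea that $\xi_k$ turns a relation among cuspidal Poincar\'e series into a weakly holomorphic form is taken from \cite{Rh} (see also \cite[Remark 3.10]{BF}); the dimension count makes the converse unnecessary. For half-integral weight we refer to \cite{M2}, and for the representation theory of polyharmonic forms to Alfes-Burban-Raum \cite{ABR}.

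Section \ref{s2} contains the integration by parts. Section \ref{s3} gives the one estimate for Poincar\'e series that we need, and Section \ref{s4} the dimension count. The two theorems are deduced in Sections \ref{s5} and \ref{s6}, and Section \ref{s7} illustrates them.

\section{Polyharmonic weak Maass forms and the $\xi$-operator}\label{s2}

Fix $r\in\frac12\Z_{>0}$. Put $k^*:=2-k$ if $r\in\Z$, and $k^*:=k$ otherwise.

\begin{lmm}\label{parts}
If $f\in H_k^{r,!}$, then $\xi^{2r-1}f\in M_{k^*}^!$.
\end{lmm}

\begin{proof}
By (ii) and (\ref{equiv}), the function $g:=\xi^{2r-1}f$ is holomorphic on $\mathfrak H$ and modular of weight $k^*$. Hence $g=\sum_{n\in\Z}b_nq^n$, and we must show that $b_n=0$ for all sufficiently negative $n$. We have $g=Df$ or $g=D\bar f$, where $D$ is a linear differential operator in $x,y$ with coefficients in $\C[y,y^{-1}]$. Fix a nonzero smooth function $\psi\geq0$ with compact support in $(0,1)$. For $Y\geq1$,
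\begin{align*}
b_ne^{-2\pi nY}\int_0^1\psi(u)e^{-2\pi nu}\,du=\int_Y^{Y+1}\!\!\int_{\R/\Z}g(z)\,e(-nx)\psi(y-Y)\,dx\,dy .
\end{align*}
Integrate by parts to move $D$ onto $e(-nx)\psi(y-Y)$. There are no boundary terms, so by (iii) the right-hand side is $O_n(Y^Be^{\alpha Y})$ for some $B$. Letting $Y\to\infty$, we get $b_n=0$ whenever $-2\pi n>\alpha$.
\end{proof}

\begin{prp}\label{crit}
Let $\{g_m\}$ be a family of smooth functions satisfying {\rm(i)} and {\rm(iii)}. If $\{\xi^{2r-1}g_m\}$ is a basis for $M_{k^*}^!$, then $\{g_m\}$ is a basis for $H_k^{r,!}/H_k^{r-1/2,!}$.
\end{prp}

\begin{proof}
Since $\xi^{2r-1}g_m$ is holomorphic, $g_m$ lies in $H_k^{r,!}$. By Lemma \ref{parts}, $\xi^{2r-1}$ is a linear or conjugate-linear map $H_k^{r,!}\to M_{k^*}^!$. Its kernel is $H_k^{r-1/2,!}$ by definition, and it sends $\{g_m\}$ to a basis.
\end{proof}

\section{Maass-Poincar\'e series}\label{s3}

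Let $\Ku(\beta;\delta;u):=\sum_{n\geq0}\frac{(\beta)_n}{(\delta)_n}\frac{u^n}{n!}$, where $(\beta)_n:=\beta(\beta+1)\cdots(\beta+n-1)$. The Whittaker function is defined by $M_{\mu,\nu}(u)=e^{-u/2}u^{\nu+1/2}\,\Ku(\nu-\mu+\frac12;1+2\nu;u)$, and Kummer's transformation states that
\begin{align}\label{Kummer}
e^{-u}\,\Ku(\beta;\delta;u)=\Ku(\delta-\beta;\delta;-u)
\end{align}
(see \cite[(13.14.2), (13.2.39)]{NIST}). Using (\ref{Kummer}) when $m<0$, we obtain for all $m\neq0$
\begin{align}\label{seed}
\phi_{k,m}(z,s)=|m|^s(4\pi y)^{s-\frac k2}\,\Ku\bigl(s-\tfrac k2;2s;4\pi my\bigr)\,q^m .
\end{align}

\begin{lmm}\label{xiphi}
For real $s>1$ we have $\xi_k\phi_{k,m}(z,s)=p_{k,m}(s)\,\phi_{2-k,-m}(z,s)$, where
\begin{align*}
p_{k,m}(s):=\begin{cases}
(4\pi)^{1-k}(s-\frac k2)&\text{if }m\neq0,\\
1&\text{if }m=0,\ k\leq0,\\
(s-\frac k2)(s+\frac k2-1)&\text{if }m=0,\ k\geq2.
\end{cases}
\end{align*}
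\end{lmm}

\begin{proof}
For a real function $g$ we have $\xi_k(g(y)q^m)=y^kg'(y)e^{-4\pi my}q^{-m}$. For $m=0$ this gives the factor $(s-\frac k2)C_k(s)/C_{2-k}(s)$, which equals $p_{k,0}(s)$. For $m\neq0$, put $\beta=s-\frac k2$. Termwise differentiation and (\ref{Kummer}) give
\begin{align*}
y^ke^{-4\pi my}\frac{d}{dy}\Bigl(y^\beta\,\Ku(\beta;2s;4\pi my)\Bigr)
&=\beta\,y^{\beta+k-1}e^{-4\pi my}\,\Ku(\beta+1;2s;4\pi my)\\
&=\beta\,y^{s-\frac{2-k}2}\,\Ku\bigl(s-\tfrac{2-k}2;2s;-4\pi my\bigr).
\end{align*}
Now multiply by $|m|^s(4\pi)^\beta q^{-m}$ and compare with (\ref{seed}).
\end{proof}

\begin{prp}\label{cont}
For every $m\in\Z$, the series $P_{k,m}(z,s)$ extends to $\sigma:=\mathrm{Re}(s)>3/4$ as a smooth function of $(z,s)$ which is holomorphic in $s$ and satisfies {\rm(i)}. As $y\to\infty$,
\begin{align}\label{est}
P_{k,m}(z,s)=\phi_{k,m}(z,s)+O\bigl(y^{1-\sigma-\frac k2}\bigr),
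\end{align}
uniformly in $x$ and locally uniformly in $s$. For real $s>3/4$,
\begin{align}\label{xiP}
\xi_kP_{k,m}(z,s)=p_{k,m}(s)\,P_{2-k,-m}(z,s).
\end{align}
Moreover $P_{0,0}(z,1)=1$.
\end{prp}

\begin{proof}
Fix $y_0>0$. All estimates below are uniform for $y\geq y_0$ and locally uniform in $s$. Write $\phi_{k,m}(z,s)=y^{s-k/2}\Phi(z)$. The function $\Phi$ is constant in $z$ if $m=0$, and is given by (\ref{seed}) otherwise. In both cases it is smooth on the whole plane $\C$, and $\Phi(z+u)=e(mu)\Phi(z)$ for real $u$.

The nontrivial cosets in $\Gamma_\infty\backslash\Gamma$ correspond to the coprime pairs $(c,d)$ with $c\geq1$. For these, $\gamma z=a/c+w$, where $w:=-1/(c(cz+d))$ satisfies $|w|\leq1/y_0$. Hence
\begin{align}\label{sum}
P_{k,m}(z,s)-\phi_{k,m}(z,s)=y^{s-\frac k2}\sum_{c,d}\frac{e(ma/c)\,\Phi(w)}{(cz+d)^k|cz+d|^{2s-k}} .
\end{align}
The terms are $O(|cz+d|^{-2\sigma})$. So are their derivatives of each order in $x,y$, because $|c/(cz+d)|\leq1/y_0$ and all derivatives of $w$ are $O(|w|)$. Comparison with an integral gives
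\begin{align}\label{lattice}
\sum_{d\in\Z}|cz+d|^{-\lambda}=O\bigl((cy)^{1-\lambda}\bigr)\qquad(\lambda>1).
\end{align}
For $\sigma>1$ this proves (\ref{est}) and justifies termwise differentiation, so (\ref{xiP}) follows from Lemma \ref{xiphi} and (\ref{equiv}).

To reach $\sigma>3/4$, we split $\Phi(w)=\Phi(0)+(\Phi(w)-\Phi(0))$ in the sum over $c,d$. Since $\Phi(w)-\Phi(0)=O(|w|)$, the terms of the second part and their derivatives are $O(c^{-1}|cz+d|^{-2\sigma-1})$. By (\ref{lattice}), this part converges with all its derivatives for $\sigma>3/4$, and is $O(y^{-2\sigma})$. For the first part, put
\begin{align*}
h(v):=(v+i)^{-k}|v+i|^{k-2s},\qquad \hat h(u):=\int_\R h(v)e(-uv)\,dv .
\end{align*}
Its terms are $\Phi(0)e(ma/c)(cy)^{-2s}h((x+d/c)/y)$. Poisson summation over each residue class of $d$ modulo $c$ turns it into
\begin{align}\label{Poisson}
y^{1-2s}\sum_{n\in\Z}\Phi(0)Z_{m,n}(s)\,\hat h(ny)\,e(nx),\qquad Z_{m,n}(s):=\sum_{c\geq1}\frac{K(m,n,c)}{c^{2s}},
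\end{align}
where $K(m,n,c):=\sum_{ad\equiv1\,(c)}e((ma+nd)/c)$, with $a,d$ running modulo $c$. Weil's bound \cite[Corollary 11.12]{IK} gives, for every $\varepsilon>0$,
\begin{align}\label{Weil}
K(m,n,c)=O_\varepsilon\bigl(\gcd(m,n,c)^{\frac12}c^{\frac12+\varepsilon}\bigr).
\end{align}
Thus for $(m,n)\neq(0,0)$, the function $Z_{m,n}$ is holomorphic and $O(|m|+|n|)$ in $\sigma>3/4$. For $m=n=0$ we have $Z_{0,0}(s)=\zeta(2s-1)/\zeta(2s)$, whose pole at $s=1$ is cancelled by the zero of $\Phi(0)=C_k(s)$. Since $h^{(\nu)}(v)=O((1+|v|)^{-2\sigma-\nu})$ for every $\nu$, repeated integration by parts shows that $\hat h$ is smooth away from $0$ and decays, with all its derivatives, faster than any power. Hence (\ref{Poisson}) converges with all its derivatives for $\sigma>3/4$, and is $O(y^{1-2\sigma})$.

This proves the continuation and (\ref{est}). The identities (i) and (\ref{xiP}) persist by analyticity in $s$. Finally, for $k=m=0$ and $s=1$, the zero of $C_0$ kills everything except the term $n=0$ of (\ref{Poisson}). There $C_0(s)Z_{0,0}(s)\to1/\pi$ and $\hat h(0)=\pi$, so $P_{0,0}(z,1)=1$.
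\end{proof}

The ratios $(s-\frac k2+n)/(2s+n)$ are bounded for $n\geq0$, so (\ref{seed}) shows that $\phi_{k,m}$ satisfies (iii), locally uniformly in $s$. This is also clear for $m=0$. By (\ref{est}) and Cauchy's integral formula in $s$, \emph{all the functions $F_{k,m,r}$ and $G_{k,m,r}$ are smooth and satisfy} (i) \emph{and} (iii). We need more precise information only for $r=0$.

\begin{lmm}\label{lead}
As $y\to\infty$,
\begin{align*}
G_{k,m,0}&=|m|^{\frac k2}q^m+o(1)&&(k\geq2,\ m\neq0),\\
G_{k,0,0}&=C_k(k/2)+o(1),\quad C_k(k/2)\neq0&&(k\geq4),\\
F_{k,m,0}&=(1-k)!\,|m|^{\frac k2}q^m+O(1)&&(k\leq0,\ m<0).
\end{align*}
\end{lmm}

\begin{proof}
The first two lines are (\ref{est}) at $s=k/2$, since $\Ku(0;k;u)=1$. For the third, put $u=4\pi|m|y$. Comparing power series in (\ref{seed}), we find
\begin{align*}
\phi_{k,m}\bigl(z,1-\tfrac k2\bigr)=(1-k)|m|^{\frac k2}q^m\int_0^ue^{-v}v^{-k}\,dv .
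\end{align*}
The integral is $(-k)!+O(u^{-k}e^{-u})$, and $|q^m|=e^{u/2}$. Now apply (\ref{est}) at $s=1-k/2$.
\end{proof}

\section{Duke-Jenkins basis}\label{s4}

The order of a nonzero $f\in M_k^!$ means the least exponent in its $q$-expansion. Since $k'\mapsto14-k'$ permutes $\{0,4,6,8,10,14\}$, we have
\begin{align}\label{ell}
\ell_k+\ell_{2-k}=-1 .
\end{align}
The next lemma, which contains the first assertion of Theorem \ref{Main}, is from Duke-Jenkins \cite{DJ}. We include its proof.

\begin{lmm}\label{DJ}
The following hold for every even $k$.
\begin{enumerate}
\item The orders of the nonzero elements of $M_k^!$ are exactly the integers $\leq\ell_k$. Any family with exactly one form of each such order is a basis for $M_k^!$, and its members of positive order are a basis for $S_k$. In particular $\dim S_k=\max(\ell_k,0)$.
\item The forms $f_{k,m}$ $(m\geq-\ell_k)$ exist, are unique, have integer coefficients, and are a basis for $M_k^!$.
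\item $a_k(m,n)=-a_{2-k}(n,m)$ for $m\geq-\ell_k$ and $n>\ell_k$.
\end{enumerate}
\end{lmm}

\begin{proof}
Let $\Delta$ be the discriminant function, $j$ the modular invariant, and $E_{k'}$ the holomorphic Eisenstein series with constant term $1$, where $E_0:=1$. If $f$ had order $>\ell_k$, then $f/\Delta^{\ell_k+1}$ would be a nonzero holomorphic modular form of weight $k'-12$. This is impossible, as $k'-12$ is negative or equal to $2$. On the other hand, for $n\geq0$ the form $\Delta^{\ell_k}E_{k'}j^n$ has integer coefficients and leading term $q^{\ell_k-n}$. Successive elimination of coefficients now gives (1) and (2).

By (1), the derivatives of $j,j^2,\dots$ are a basis for $M_2^!$, so every element of $M_2^!$ has constant term $0$. By (\ref{ell}), the constant term of $f_{k,m}f_{2-k,n}$ is $a_k(m,n)+a_{2-k}(n,m)$. This gives (3).
\end{proof}

\begin{prp}\label{base}
Let $k\leq0$ and $\kappa:=2-k$. Then
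\begin{enumerate}
\item $\{G_{\kappa,m,0}\mid m\leq\ell_\kappa\}$ is a basis for $M_\kappa^!$,
\item $\{\tilde F_{k,m,0}\mid m\leq\ell_k\}$ is a basis for $M_k^!$, and $\tilde F_{k,m,0}=(1-k)!\,f_{k,-m}$ if $k<0$.
\end{enumerate}
\end{prp}

\begin{proof}
Every $G_{\kappa,m,0}$ is holomorphic by (\ref{xiP}), because $p_{\kappa,m}(\kappa/2)=0$. By Lemma \ref{lead}, it is a cusp form if $m>0$, and it has order $m$ if $m\leq\min(0,\ell_\kappa)$. (The pair $\kappa=2$, $m=0$ does not occur, since $\ell_2=-1$.) For $n<0$, put
\begin{align*}
A_n:=\frac{|n|^{-\frac k2}}{(1-k)!}F_{k,n,0}=q^n+O(1).
\end{align*}
By (\ref{xiP}) at $s=\kappa/2$, the function $\xi_kA_n$ is a nonzero constant times $G_{\kappa,-n,0}$, so it lies in $S_\kappa$. We claim that
\begin{align}\label{claim}
\{\xi_kA_n\mid\ell_k<n<0\}\ \text{ is a basis for }S_\kappa .
\end{align}
Indeed, a linear relation among these functions would make a nontrivial combination $\sum_{\ell_k<n<0}b_nA_n$ holomorphic. This would be a nonzero element of $M_k^!$ of order $>\ell_k$, contrary to Lemma \ref{DJ}. So they are independent, and by (\ref{ell}) their number is $\max(\ell_\kappa,0)=\dim S_\kappa$. This proves (\ref{claim}). Hence $\{G_{\kappa,m,0}\mid0<m\leq\ell_\kappa\}$ is a basis for $S_\kappa$, and (1) follows from Lemma \ref{DJ} (1).

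Now let $m\leq\ell_k$ with $m<0$. By (\ref{claim}), there are constants $b_n$ such that $\xi_k$ annihilates
\begin{align*}
f:=A_m+\sum_{\ell_k<n<0}b_nA_n=q^m+\sum_{\ell_k<n<0}b_nq^n+O(1).
\end{align*}
Thus $f$ is an element of $M_k^!$ of order $m$. If $k<0$, then $\ell_k<0$, so $f=q^m+O(q^{\ell_k+1})$ and therefore $f=f_{k,-m}$. Reading off the coefficients gives $b_n=a_k(-m,n)$, that is, $\tilde F_{k,m,0}=(1-k)!\,f$. If $k=0$, then the sum is empty and $\tilde F_{0,m,0}=f$, while the remaining member is $\tilde F_{0,0,0}=P_{0,0}(z,1)=1$. In all cases $\tilde F_{k,m,0}$ is weakly holomorphic of order $m$, so (2) follows from Lemma \ref{DJ} (1).
\end{proof}

\section{Proof of Theorem \ref{Rec}}\label{s5}

The expansions (\ref{Taylor}) in the weights $k$ and $2-k$ have the same center $s_0=\max(\frac k2,1-\frac k2)$. Put $s=s_0+t$ with $t$ real. For $m\neq0$,
\begin{align*}
p_{k,m}(s)&=(4\pi)^{1-k}(1-k+t),&p_{k,0}(s)&=1&&(k\leq0),\\
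p_{k,m}(s)&=(4\pi)^{1-k}\,t,&p_{k,0}(s)&=(k-1)t+t^2&&(k\geq2).
\end{align*}
Applying (\ref{xiP}) twice, we get $-\Delta_kP_{k,m}=\xi^2P_{k,m}=(|k-1|t+t^2)P_{k,m}$ for every $m\in\Z$. Since $P_{k,m}$ is smooth in $(z,t)$, the operator $\xi_k$ commutes with $\partial/\partial t$. The theorem follows by comparing the coefficients of $t^r$ in this identity and in (\ref{xiP}).\qed

\section{Proof of Theorem \ref{Main}}\label{s6}

Let $X_r$ stand for $F_{k,m,r}$ or $G_{k,m,r}$. By Theorem \ref{Rec} we have $\xi^2X_r=|k-1|X_{r-1}+X_{r-2}$, and hence by induction
\begin{align}\label{iter}
\xi^{2r-2}X_{r-1}=|k-1|^{r-1}X_0,\qquad \xi^{2r-2}X_\nu=0\quad(\nu<r-1).
\end{align}
By linearity the same holds for $X_r=\tilde F_{k,m,r}$. Next let $k\geq2$ and $m>\ell_k$. The coefficients in the definition of $\tilde G_{k,m,r}$ are real, and $-a_k(-n,m)=a_{2-k}(m,-n)$ by Lemma \ref{DJ}. Thus Theorem \ref{Rec} and (\ref{ell}) give
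\begin{align}\label{tilde}
\xi_k\tilde G_{k,m,r}=\begin{cases}
(4\pi)^{1-k}\tilde F_{2-k,-m,r-1}&\text{if }m>0,\\
F_{0,0,r-1}+F_{0,0,r-2}&\text{if }m=0,\ k=2.
\end{cases}
\end{align}
Write $\doteq$ for equality up to a nonzero constant factor. By (\ref{iter}), (\ref{tilde}) and Theorem \ref{Rec}, the four families in the theorem satisfy
\begin{align*}
&\text{(1-a)}&\xi^{2r-1}F_{k,m,r-1}&\doteq G_{2-k,-m,0}&&(k\leq0,\ m>\ell_k),\\
&\text{(1-b)}&\xi^{2r-2}\tilde F_{k,m,r-1}&\doteq\tilde F_{k,m,0}&&(k\leq0,\ m\leq\ell_k),\\
&\text{(2-a)}&\xi^{2r-1}\tilde G_{k,m,r}&\doteq\tilde F_{2-k,-m,0}&&(k\geq2,\ m>\ell_k),\\
&\text{(2-b)}&\xi^{2r-2}G_{k,m,r-1}&\doteq G_{k,m,0}&&(k\geq2,\ m\leq\ell_k).
\end{align*}
By (\ref{ell}), the condition $m>\ell_k$ is equivalent to $-m\leq\ell_{2-k}$. So in each line the right-hand side runs through one of the bases of Proposition \ref{base}. Proposition \ref{crit}, in depth $r$ for (a) and in depth $r-1/2$ for (b), completes the proof.\qed

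\begin{proof}[Proof of Corollary \ref{Surj}]
By (\ref{iter}) and Theorem \ref{Main}, the union $\mathcal H_k:=\bigcup_rH_k^{r,!}$ is the span of all Taylor coefficients of weight $k$. Hence $\xi_k(\mathcal H_k)\subset\mathcal H_{2-k}$ by Theorem \ref{Rec}. The formulas for $\xi_k$ in that theorem are triangular with nonzero leading coefficients. By induction on its last index, every Taylor coefficient of weight $2-k$ therefore lies in $\xi_k(\mathcal H_k)$, and so $\xi_k(\mathcal H_k)=\mathcal H_{2-k}$. Finally, by (ii), a form $f\in\mathcal H_k$ lies in $H_k^{r,!}$ if and only if $\xi_kf$ lies in $H_{2-k}^{r-1/2,!}$.
\end{proof}

\section{Examples}\label{s7}

(1) Weights $12$ and $-10$. Here $\ell_{12}=1$ and $\ell_{-10}=-2$. The claim (\ref{claim}) says that $\xi_{-10}F_{-10,-1,0}$ is a nonzero multiple of $\Delta=\sum_{n\geq1}\tau(n)q^n$, because no element of $M_{-10}^!$ has a simple pole at the cusp. Since $f_{12,-1}=\Delta$, we have $\tilde G_{12,m,r}=m^5G_{12,m,r}-\tau(m)G_{12,1,r}$ for $m\geq2$. For $m=2$, (\ref{tilde}) and Proposition \ref{base} give
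\begin{align*}
(4\pi)^{11}\xi_{12}\bigl(32\,G_{12,2,1}+24\,G_{12,1,1}\bigr)=32\,F_{-10,-2,0}+24\,F_{-10,-1,0}=11!\,\frac{E_{14}}{\Delta^2}.
\end{align*}

(2) Weights $2$ and $0$. As $S_2=\{0\}$, for $m>0$ the form $G_{2,m,0}$ vanishes and $F_{0,-m,0}$ is a polynomial of degree $m$ in $j$. Theorem \ref{Main} with $r=1$ shows that $\{G_{2,m,0}\mid m<0\}\cup\{G_{2,m,1}\mid m\geq0\}$ is a basis for $H_2^{1,!}$. Up to normalization, this is the basis of \cite{DIT}.

\end{document}
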